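\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sF}{\mathscr{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
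\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Non-uniqueness in Aeppli classes for the heterotic SU(3) system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of the heterotic $\SU(3)$ (Hull--Strominger) system with an instanton connection on the tangent bundle has an Aeppli class. Garcia-Fernandez, Rubio, Shahbazi and Tipler proposed this class as the analogue of the K\"ahler class in Yau's theorem. We show that the expected uniqueness theorem is false: on a simply connected projective Calabi--Yau threefold, with fixed bundles, there is an open set of Aeppli classes each containing two inequivalent solutions. The same family disproves the conjecture of Garcia-Fernandez, Rubio and Tipler that the moduli space metric is positive definite along variations fixing the bundles. Both results come from a description of solutions near a wall of stability, where the Aeppli class folds.
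\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heterotic $\SU(3)$, or Hull--Strominger, system \cite{Hull,Str} couples a conformally balanced metric on a complex threefold with trivial canonical bundle to instanton connections, through the anomaly cancellation condition. It is a leading candidate for extending Ricci-flat K\"ahler geometry to the non-K\"ahler setting. By the work of Calabi and Yau \cite{Yau}, each K\"ahler class on a Calabi--Yau manifold contains exactly one Ricci-flat metric. Any such extension must therefore say what replaces the K\"ahler class.

An answer was proposed by Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST}. When the connection on the tangent bundle is an instanton, a solution determines a holomorphic string algebroid and an \emph{Aeppli class} $\fa$ on it. They proved that such a class contains at most one solution when the manifold is a surface and the structure group is trivial, and they expected the same for arbitrary algebroids \cite[\S1.1]{GRST}. For threefolds, the evidence includes the fact that $\fa$ is a local coordinate near K\"ahler solutions with stable bundles \cite{GRST}; see also \cite{PW,Wu}.

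A second open problem concerns the geometry of the moduli space. Garcia-Fernandez, Rubio and Tipler \cite{GRT} constructed a pseudo-K\"ahler metric on it, with potential $-\log M$, where $M$ is the \emph{dilaton functional}. Along variations which fix the holomorphic bundles, this metric is a positive multiple of the Hermitian extension of
\begin{equation}\label{eq:G}
\cG=\frac{1}{2M}(\dot\fa\cdot\fb)^2-\dot\fa\cdot\dot\fb,
\end{equation}
where $\fb$ is the balanced class. Guided by string theory, they conjectured that $\cG$ is positive definite \cite[Conjecture 1.2]{GRT}.

\subsection{Results}
We settle both problems in the negative. The system and the quantities $\fa$, $\fb$, $M$ are defined in \S\ref{ss:system}.

\begin{theorem}\label{thm:main}
There are a simply connected projective Calabi--Yau threefold $X$ and a simple holomorphic structure $V$ on the smooth bundle $T^{1,0}X$ with the following properties. Take the holomorphic tangent bundle as gauge bundle $E$, and let $\alpha'>0$.
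\begin{enumerate}
\item There is a non-empty open set of Aeppli classes each containing two solutions of the heterotic $\SU(3)$ system with different values of $M$.
\item There is a path of solutions along which $\cG<0$. At these solutions the linearised system has no non-zero solution with $\dot\fa=0$.
\item There is a solution at which the linearised system has a solution with $\dot\fa=0$ and $\dot\fb\neq0$.
\end{enumerate}
For $\alpha'<0$ the same holds with $V$ and $E$ exchanged.
\end{theorem}

Since $M$ is invariant under all automorphisms, the two solutions in (1) are inequivalent. The kernel in (3) does not come from automorphisms either, contrary to a further expectation in \cite[\S1.1]{GRST}. Thus the non-degeneracy called Condition A in \cite{GRT} can fail, whereas (2) occurs at non-degenerate solutions.

Theorem \ref{thm:main} is an instance of the following general statement.

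\begin{theorem}\label{thm:wall}
Let $X$ be a compact K\"ahler threefold with a holomorphic volume form and a K\"ahler class $\kappa_0$. Let $E,V_1,V_2$ be $\kappa_0$-stable bundles of degree zero and let
\[
0\to V_1\to V\to V_2\to0
\]
be a non-split extension. Suppose that $c_1(E)=c_1(V)=0$, $c_2(E)=c_2(V)$ and $\ell:=2\pi c_1(V_1)\neq0$ in real cohomology. Put $\Pi=\{p\in H^{1,1}(X,\R):p\cdot\ell\cdot\kappa_0=0\}$.

There are a neighbourhood $P$ of $\kappa_0$ in $\Pi$ and $\tau_0>0$ such that, for all small $\alpha'\neq0$, there is a smooth family of solutions $s(p,\tau)$ on $(V,E)$, for $p\in P$ and $0<\tau\le\tau_0$, with the following properties. Their balanced classes are distinct, every solution of the linearised system is tangent to the family, and
\begin{equation}\label{eq:fold}
\fa=p+y(p,\tau)\,\ell,\qquad y(p,\tau)=x(p,\tau)-\alpha'\log\tau,
\end{equation}
where $x$ is smooth up to $\tau=0$. Moreover:
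\begin{enumerate}
\item If $\alpha'<0$, then $\del_\tau y>0$ and $\cG$ is positive definite.
\item If $\alpha'>0$, there is a smooth function $\tau_*:P\to(0,\tau_0)$ such that $\del_\tau y$ has the sign of $\tau-\tau_*$. Each class $p+y_0\ell$ with $y(p,\tau_*)<y_0<y(p,\tau_0)$ contains exactly two members of the family, and these have different values of $M$. The form $\cG$ is positive definite for $\tau>\tau_*$, and has signature $(h^{1,1}-1,1)$ for $\tau<\tau_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The curvatures in this family stay bounded as $\alpha'\to0$, so these failures occur at arbitrarily large radius. For a fixed class in (2) and small $\alpha'$, formula \eqref{eq:fold} places one of the two solutions exponentially close to the wall $\ell\cdot\fb=0$.
\end{remark}

\begin{remark}
For $\alpha'>0$, our $V$ is not the standard holomorphic structure on $T^{1,0}X$. Such a choice is allowed in both problems above, and is the usual setting for the instanton condition \cite{GG}. We do not decide uniqueness for $\alpha'>0$ when $V$ is standard, or when the Chern connection of the metric is used, a question raised in \cite{Wu}. See Remark \ref{rem:Chern} for the Chern connection with $\alpha'<0$.
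\end{remark}

\subsection{Double extensions and walls}
Deformations of the system are governed by a double extension $Q$ of the cotangent, endomorphism and tangent bundles \cite{AGS,OS}. De L\'azari, Lotay, S\'a Earp and Svanes \cite{LLSS} show that $Q$ can be assembled in two dual ways, whose extension maps are adjoint under the Serre pairing. They use this to match infinitesimal deformations with obstructions.

A similar adjointness appears at the polystable bundle $V_1\oplus V_2$, which has an extra endomorphism $\zeta$. One extension map sends $\zeta$ to $\ell$, and it measures how the Aeppli class moves under the complex gauge transformations generated by $\zeta$. The adjoint map is the obstruction $\ell\cdot\fb$ to solving the instanton equation. Hence the Aeppli class diverges logarithmically in the direction normal to the wall. The Hodge index theorem and the sign of $\alpha'$ then decide whether it crosses the wall or turns back.

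The effect of $\zeta$ on the K\"ahler moduli, and the relation \eqref{eq:Dterm} below, are familiar for gauge bundles in the physics of stability walls \cite{AGLO}. Instantons near a wall, for a prescribed background metric, were analysed in \cite{CT,Del}. Perturbative solutions with polystable bundles appear in \cite{AGF}, and our use of the balanced class as a parameter follows \cite{CPY,PW}.

\subsection{The system and its classes}\label{ss:system}
Let $X$ be a compact complex threefold with holomorphic volume form $\Omega$, and let $V,E$ be holomorphic bundles with $c_1=0$. In the heterotic setting $V$ is smoothly isomorphic to $T^{1,0}X$. A \emph{solution} $s=(\omega,k,h)$ consists of Hermitian metrics on $X$, $V$ and $E$ such that
\begin{gather}
\rd(|\Omega|_\omega\,\omega^2)=0,\qquad R\wedge\omega^2=0,\qquad F\wedge\omega^2=0,\label{eq:D}\\
2i\del\delbar\omega=\alpha'\big(\tr(R\wedge R)-\tr(F\wedge F)\big),\label{eq:anomaly}
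\end{gather}
where $R,F$ are the Chern curvatures of $k,h$. The signs are those of \cite{GRST,GG}, in which $\alpha'>0$ is the physical case. We keep the metrics on $\det V$ and $\det E$ fixed, and set
\[
b=\tfrac12|\Omega|_\omega\,\omega^2,\qquad \fb=[b]\in H^{2,2}_{BC}(X,\R),\qquad M=\int_X|\Omega|_\omega\frac{\omega^3}{6}.
\]

For a path of metrics $k_r$ with curvatures $R_r$, the Bott--Chern class
\[
\bc(k_1,k_0)=\int_0^1\tr(k_r^{-1}\dot k_r\,iR_r)\,\rd r\quad\text{modulo }\im\del+\im\delbar
\]
depends only on the endpoints, and $2i\del\delbar\bc(k_1,k_0)=\tr(R_1\wedge R_1)-\tr(R_0\wedge R_0)$; see \cite{Don}. Following \cite{GRST}, the difference of the Aeppli classes of two solutions is
\begin{equation}\label{eq:diff}
\fa(s_1)-\fa(s_0)=\big[\omega_1-\omega_0-\alpha'\bc(k_1,k_0)+\alpha'\bc(h_1,h_0)\big]\in H^{1,1}_A(X,\R).
\end{equation}
(A different normalisation of the secondary classes is used in \cite{PW}.)

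Suppose that $X$ is K\"ahler. Then the string algebroid is determined by the bundles \cite{GRST}, and Aeppli and Bott--Chern cohomology agree with Dolbeault cohomology. We fix reference metrics $\omega_0$ (K\"ahler), $k_*$, $h_*$, and regard $\fa(s)$ as the element of $H^{1,1}(X,\R)$ with
\begin{equation}\label{eq:abs}
\fa(s)\cdot[\eta]=\int_X\big(\omega-\alpha'\bc(k,k_*)+\alpha'\bc(h,h_*)\big)\wedge\eta
\end{equation}
for all $\omega_0$-harmonic $(2,2)$-forms $\eta$. This is consistent with \eqref{eq:diff}.

\section{The extension maps}

In this section we record an elementary identity resembling the duality in \cite[\S3]{LLSS}. We then evaluate the extension map along a degeneration of $V$.

\subsection{Duality}
Write $T=T^{1,0}X$. We view $T^*$-valued $(0,1)$-forms as $(1,1)$-forms and, using $\Omega$, $T$-valued $(0,2)$-forms as $(2,2)$-forms.

\begin{definition}
For a section $\gamma$ of $\End V$ and a $(2,2)$-form $\eta$, put
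\[
\sR\gamma=\tr(\gamma\, iR),\qquad \sR^*\eta=iR\wedge\eta.
\]
Define $\sF$ and $\sF^*$ in the same way on $E$.
\end{definition}

Up to constants, $\sR$ and $\sR^*$ are the extension maps of the dual Atiyah sequence and of the Atiyah sequence inside $Q$. They induce the connecting maps $H^0(\End V)\to H^1(T^*)$ and $H^2(T)\to H^3(\End V)$, and they are adjoint:
\begin{equation}\label{eq:adjoint}
\int_X\sR\gamma\wedge\eta=\int_X\tr(\gamma\,\sR^*\eta).
\end{equation}
The instanton equations in \eqref{eq:D} say that $\sR^*b=0$ and $\sF^*b=0$.

\begin{lemma}\label{lem:dM}
On a smooth family of solutions with fixed bundles, put $\fc=\fb/M$. Then
\begin{equation}\label{eq:dM}
\rd\log M=\tfrac12\,\fc\cdot\rd\fa,
\end{equation}
and the symmetric bilinear form associated with $\cG$ is
\begin{equation}\label{eq:Gbil}
\cG(w,w')=-M\,\rd\fa(w)\cdot\rd\fc(w').
\end{equation}
\end{lemma}

\begin{proof}
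By \eqref{eq:diff}, $\dot\fa$ is the class of $\dot\omega-\alpha'\sR(k^{-1}\dot k)+\alpha'\sF(h^{-1}\dot h)$. By \eqref{eq:adjoint} and the instanton equations, $\dot\fa\cdot\fb=\int_X\dot\omega\wedge b$. The variation of $\log|\Omega|_\omega$ is $-\frac12\Lambda_\omega\dot\omega$, so $\dot M=\frac12\int_X\dot\omega\wedge b$. This gives \eqref{eq:dM}. Applying $\rd$ to \eqref{eq:dM} shows that the right-hand side of \eqref{eq:Gbil} is symmetric. Expanding $\rd\fc$ shows that it restricts to \eqref{eq:G} on the diagonal.
\end{proof}

\subsection{The extension map at a wall}
Until the end of \S\ref{sec:fold} we use the following notation.

\begin{notation}\label{not}
Assume the hypotheses of Theorem \ref{thm:wall}.
\begin{itemize}
\item Let $\omega_0\in\kappa_0$ be the Ricci-flat metric \cite{Yau}. The operators $\Lambda,\Delta$ and the volume form $\vol$ refer to $\omega_0$. Rescaling $\Omega$ multiplies $\fb$, $M$ and $\cG$ by a positive constant, so we assume $|\Omega|_{\omega_0}=1$. Put $b_0=\frac12\omega_0^2$ and $\fb_0=[b_0]$.
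\item Let $h_*$ and $k_*$ be Hermitian Yang--Mills metrics on $E$ and $V_1\oplus V_2$ \cite{UY}, with $k_*$ an orthogonal sum. Let $\del_0+\delbar_0$ be the Chern connection of $k_*$.
\item Let $\beta\in\Omega^{0,1}(\Hom(V_2,V_1))$ be the non-zero harmonic representative of the extension class. For $t\in\R$ put $\delbar_t=\delbar_0+t\beta$, and let $R_t$ be the curvature of $(\delbar_t,k_*)$. We identify $V$ with $(V_1\oplus V_2,\delbar_1)$.
\item With $r_j$ the rank of $V_j$, put $\zeta=(r_2\,\mathrm{id}_{V_1}-r_1\,\mathrm{id}_{V_2})/(r_1+r_2)$, so that $\tr\zeta=0$ and $[\zeta,\beta]=\beta$.
\item Put $\varphi=\tr(\zeta\, iR_0)$ and $\sigma=i\tr(\beta^*\wedge\beta)$. Then $[\varphi]=\ell$ and $\int_X\sigma\wedge b_0>0$.
\end{itemize}
\end{notation}

The stable bundles $V_1,V_2$ have the same slope and are not isomorphic, so there are no non-zero maps between them. Hence $\zeta$ spans the trace-free holomorphic endomorphisms of $V_1\oplus V_2$. An endomorphism of $V$ preserves $V_1$ and acts by scalars on $V_1$ and $V_2$. These scalars agree because the extension is non-split, so $V$ is simple.

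For $t>0$, the map $g_t=\exp(\zeta\log t)$ is an isomorphism from $V$ to $(V_1\oplus V_2,\delbar_t)$. The next proposition will be used on both sides of \eqref{eq:adjoint}: in \S\ref{sec:solutions} to compute the obstruction, and in \S\ref{sec:fold} to compute the Aeppli class.

\begin{prop}\label{prop:log}
We have
\begin{equation}\label{eq:Rzeta}
\tr(\zeta\, iR_t)=\varphi+t^2\sigma.
\end{equation}
Consequently, on the bundle $V$,
\begin{equation}\label{eq:log}
\bc(g_t^*k_*,k_*)=(\log t^2)\,\varphi+(t^2-1)\,\sigma.
\end{equation}
\end{prop}

\begin{proof}
The Chern connection of $(\delbar_t,k_*)$ is $\del_0+\delbar_0+t(\beta-\beta^*)$, so
\begin{equation}\label{eq:Rt}
R_t=R_0+t(\del_0\beta-\delbar_0\beta^*)-t^2(\beta\wedge\beta^*+\beta^*\wedge\beta).
\end{equation}
The linear term is off-diagonal, and $\tr(\beta\wedge\beta^*)=-\tr(\beta^*\wedge\beta)$. This gives \eqref{eq:Rzeta}. The metric $k_t=g_t^*k_*$ has curvature $g_t^{-1}R_tg_t$ and satisfies $k_t^{-1}\dot k_t=2\zeta/t$. Therefore $\bc(k_t,k_*)=\int_1^t2r^{-1}(\varphi+r^2\sigma)\,\rd r$, which is \eqref{eq:log}.
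\end{proof}

\section{Solutions near a wall}\label{sec:solutions}

We now solve the system modulo the obstruction $\zeta$, and then solve the remaining scalar equation. Working with $\delbar_t$ in place of $V$ makes the construction smooth up to the wall.

\subsection{Reduction to one equation}
We start with the linearisation used in \cite{CPY}.

\begin{lemma}\label{lem:linear}
Near $\omega_0$, the pointwise map $\omega\mapsto b$ has a smooth inverse $b\mapsto\omega(b)$, whose derivative at $b_0$ is $\Lambda$. For every closed $(2,2)$-form $\Theta$,
\begin{equation}\label{eq:Laplace}
2i\del\delbar\Lambda\Theta=-\Delta\Theta.
\end{equation}
\end{lemma}

\begin{proof}
At $\omega_0$ we have
\begin{equation}\label{eq:bdot}
\dot b=\omega_0\wedge\dot\omega-\tfrac14(\Lambda\dot\omega)\,\omega_0^2.
\end{equation}
Since $\Lambda(\omega_0\wedge\dot\omega)=(\Lambda\dot\omega)\omega_0+\dot\omega$ and $\Lambda\omega_0^2=4\omega_0$, we get $\Lambda\dot b=\dot\omega$. This proves the first claim. For closed $\Theta$, the K\"ahler identities give $\delbar\Lambda\Theta=i\del^*\Theta$ and $2\del\del^*\Theta=\Delta\Theta$, and \eqref{eq:Laplace} follows.
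\end{proof}

Fix $\delta\in(0,1)$. Our parameters are $(\fb,t,\alpha')\in H^{2,2}(X,\R)\times\R^2$. We call $(\fb_0,0,0)$, with all unknowns equal to zero, the \emph{origin}. The unknowns are a real number $\nu$ and the following $C^{2,\delta}$ sections:
\begin{itemize}
\item an exact real $(2,2)$-form $\Theta$;
\item a trace-free $k_*$-self-adjoint endomorphism $u$, which is $L^2$-orthogonal to $\zeta$;
\item a trace-free $h_*$-self-adjoint endomorphism $v$.
\end{itemize}
Let $b$ be the sum of $\Theta$ and the harmonic representative of $\fb$, and let $\omega=\omega(b)$. Let $R$ be the curvature of $(\delbar_t,k_*e^u)$ and $F$ that of $h_*e^v$. Define
\begin{align*}
\Phi_1&=2i\del\delbar\omega-\alpha'\big(\tr(R\wedge R)-\tr(F\wedge F)\big),\\
\Phi_2&=e^{u/2}\,\frac{\sR^*b}{\vol}\,e^{-u/2}-\nu\zeta,\qquad
\Phi_3=e^{v/2}\,\frac{\sF^*b}{\vol}\,e^{-v/2}.
\end{align*}
The form $\Phi_1$ is real, and it is exact by the hypotheses on Chern classes. The traces of the curvatures of $k_*$ and $h_*$ are harmonic and exact, hence zero. The induced connections on the determinants do not depend on $t,u,v$, so $\Phi_2$ and $\Phi_3$ are trace-free. They are also self-adjoint for $k_*$ and $h_*$. Thus $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is a smooth map into the corresponding Banach space of $C^{0,\delta}$ sections, and it vanishes at the origin.

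\begin{prop}\label{prop:IFT}
For parameters near the origin, $\Phi=0$ has a unique small solution $(\Theta,u,v,\nu)$. It depends smoothly on the parameters and consists of smooth sections. Moreover:
\begin{enumerate}
\item replacing $t$ by $-t$ conjugates $u$ by $\mathrm{id}_{V_1}-\mathrm{id}_{V_2}$, and fixes $\Theta,v,\nu$;
\item if $t=0$, then $u$ commutes with $\zeta$;
\item if $\alpha'=0$, then $\Theta$ depends only on $\fb$, and vanishes together with its first derivative at $\fb_0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:linear} and the K\"ahler identities, the derivative of $\Phi$ in the unknowns at the origin is
\[
(\Theta,u,v,\nu)\longmapsto\Big(-\Delta\Theta,\ \ \del_0^*\del_0u-\nu\zeta+\frac{\sR^*\Theta}{\vol},\ \ \del^*\del v+\frac{\sF^*\Theta}{\vol}\Big).
\]
This operator is triangular, and $\Delta$ is invertible on exact forms. On trace-free self-adjoint endomorphisms, the elliptic self-adjoint operator $\del_0^*\del_0$ has kernel $\R\zeta$. The corresponding operator on $E$ has no kernel, since $E$ is simple. The derivative is therefore an isomorphism, and the implicit function theorem applies.

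For regularity, subtract $(\Delta+2i\del\delbar\Lambda)\Theta$ from $\Phi_1$; this term vanishes by \eqref{eq:Laplace}. The result is a determined second order system in $(\Theta,u,v)$, now defined for arbitrary small real $(2,2)$-forms $\Theta$. At the origin its principal part is diagonal, with Laplacians as entries. It is thus elliptic nearby, and its small $C^{2,\delta}$ solutions are smooth.

Conjugation by the unitary map $e^{i\theta\zeta}$ fixes $\delbar_0$ and $\zeta$, and multiplies $\beta$ by $e^{i\theta}$. Uniqueness gives (1) on taking $\theta=\pi$, and (2) on letting $\theta$ vary. When $\alpha'=0$, the equation $\Phi_1=0$ involves only $\fb$ and $\Theta$, and determines $\Theta$. By \eqref{eq:Laplace}, its derivative in harmonic directions vanishes at the origin. This gives (3).
\end{proof}

\subsection{The obstruction}
By Whitney's theorem \cite{Whi}, a smooth function which is even in $t$ is a smooth function of $\tau=t^2$ and the other variables. We extend such functions smoothly to $\tau<0$.

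\begin{prop}\label{prop:solutions}
There are smooth functions $\tau$ and $c>0$ of $(\fb,\alpha')$, defined near $(\fb_0,0)$, with
\begin{equation}\label{eq:Dterm}
\ell\cdot\fb=-c\,\tau
\end{equation}
and with the following property. If $\ell\cdot\fb<0$ and $t=\sqrt\tau$, then
\begin{equation}\label{eq:s}
s=\big(\omega,\ g_t^*(k_*e^u),\ h_*e^v\big)
\end{equation}
is a solution on $(V,E)$ with balanced class $\fb$. For fixed $\alpha'$, every solution of the linearised system at $s$ is tangent to this family.
\end{prop}

\begin{proof}
For $t>0$, the triple \eqref{eq:s} is a solution exactly when $\nu=0$. Put $\|\zeta\|^2=\int_X\tr\zeta^2\vol$.

At $t=0$, the endomorphism $u$ commutes with $\zeta$, so $\sR\zeta$ is a closed form in the class $\ell$. Pairing $\Phi_2=0$ with $\zeta$ and using \eqref{eq:adjoint} gives $\nu\|\zeta\|^2=\ell\cdot\fb$. Since $\nu$ is even in $t$, it follows that
\begin{equation}\label{eq:nu}
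\nu\|\zeta\|^2=\ell\cdot\fb+t^2\,\tilde c(\fb,t^2,\alpha')
\end{equation}
for a smooth function $\tilde c$.

To evaluate $\tilde c$ at the origin, take $\fb=\fb_0$ and $\alpha'=0$, so that $b=b_0$. As $\beta$ is harmonic, $\Lambda$ annihilates the linear term in \eqref{eq:Rt}. Hence $u$ and $\nu$ are $O(t^2)$, and
\[
0=\Phi_2=i\Lambda R_t+\del_0^*\del_0u-\nu\zeta+O(t^3).
\]
Pairing with $\zeta$ and using \eqref{eq:Rzeta} and $\ell\cdot\fb_0=0$, we obtain $\tilde c(\fb_0,0,0)=\int_X\sigma\wedge b_0>0$. We can therefore solve $\ell\cdot\fb+\tau\tilde c(\fb,\tau,\alpha')=0$ for $\tau$. Substituting this $\tau$ into $\tilde c$ defines $c$ and gives \eqref{eq:Dterm}.

For the last claim, consider the map $(t,u)\mapsto k=g_t^*(k_*e^u)$. Its derivative in $t$ is given by
\[
g_t(k^{-1}\del_tk)g_t^{-1}=t^{-1}(\zeta+e^{-u}\zeta e^u).
\]
For small $u$ this is transverse to the variations of $u$, so the derivative of the map is an isomorphism onto the trace-free variations of $k$. Also, a closed variation of $b$ splits uniquely into harmonic and exact parts. A solution of the linearised system is thus an element of the kernel of the full derivative of $\Phi$ with $\dot\nu=0$ and $\dot\alpha'=0$. By Proposition \ref{prop:IFT} and \eqref{eq:nu}, it is tangent to the family.
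\end{proof}

\section{The fold}\label{sec:fold}

We now compute the Aeppli classes of the solutions \eqref{eq:s} and prove Theorem \ref{thm:wall}.

\subsection{The Aeppli class}
We first isolate the singular part of $\fa$.

\begin{prop}\label{prop:Aeppli}
The solutions \eqref{eq:s} satisfy
\begin{equation}\label{eq:ahat}
\fa=\hat\fa-\alpha'(\log\tau)\,\ell,
\end{equation}
where $\hat\fa$ and $M$ extend to smooth functions of $(\fb,\alpha')$ near $(\fb_0,0)$. At that point $\hat\fa=\kappa_0$, and the derivative of $\hat\fa$ in $\fb$ is the isomorphism $\Lambda:H^{2,2}(X,\R)\to H^{1,1}(X,\R)$.
\end{prop}

\begin{proof}
Write $\bc_t$ for the Bott--Chern class with respect to $\delbar_t$. Since $g_t$ is an isomorphism of holomorphic bundles,
\[
\bc\big(g_t^*(k_*e^u),k_*\big)=\bc_t(k_*e^u,k_*)+\bc(g_t^*k_*,k_*).
\]
By \eqref{eq:abs} and \eqref{eq:log}, equation \eqref{eq:ahat} holds with
\[
\hat\fa\cdot[\eta]=\int_X\Big(\omega-\alpha'\bc_t(k_*e^u,k_*)-\alpha'(t^2-1)\sigma+\alpha'\bc(h_*e^v,h_*)\Big)\wedge\eta
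\]
for harmonic $\eta$. This expression and $M$ are smooth in $(\fb,t,\alpha')$, and even in $t$ by Proposition \ref{prop:IFT}(1). They are therefore smooth in $(\fb,\tau,\alpha')$, and we substitute $\tau=\tau(\fb,\alpha')$. At $\alpha'=0$ only the term $\omega$ remains, so the last claim follows from Proposition \ref{prop:IFT}(3) and Lemma \ref{lem:linear}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wall}}
We first compute at the origin. Write a variation of $\hat\fa$ as $r\kappa_0+\chi$, with $\chi$ primitive. By \eqref{eq:bdot}, the corresponding variation of $\fb$ is $\frac14r\kappa_0^2+\kappa_0\chi$. Here $\kappa_0^3=6M$ and $\dot M=\frac32rM$, so
\begin{equation}\label{eq:Hodge}
-M\,\dot{\hat\fa}\cdot\dot\fc=3Mr^2-\kappa_0\cdot\chi^2.
\end{equation}
This is positive definite by the Hodge index theorem.

The class $\ell$ is primitive and non-zero, so $\kappa_0\cdot\ell^2<0$ and $H^{1,1}(X,\R)=\Pi\oplus\R\ell$. By \eqref{eq:Dterm}, $\dot\tau=-c^{-1}\kappa_0\cdot\ell\cdot\chi$ at the origin. Thus $\dot\tau$ vanishes on $\Pi$ and is positive on $\ell$.

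Write $\hat\fa=p+x\ell$ with $p\in\Pi$. By Proposition \ref{prop:Aeppli}, $(p,\tau)$ are coordinates on a neighbourhood of $\fb_0$, depending smoothly on $\alpha'$. In these coordinates \eqref{eq:ahat} becomes \eqref{eq:fold}, and at the origin
\[
\del_\tau x=\lambda:=-\frac{c}{\kappa_0\cdot\ell^2}>0.
\]
Put $\mu=-\ell\cdot\fc=c\tau/M$. By continuity we can choose $P$, $\tau_0$ and $\alpha_0$ so that, for $p\in P$, $0\le\tau\le\tau_0$ and $|\alpha'|\le\alpha_0$,
\begin{equation}\label{eq:open}
\del_\tau x\ge\tfrac12\lambda,\qquad \del_\tau(\tau\del_\tau x)>0,\qquad \del_\tau\mu>0,
\end{equation}
and the quadratic form $-\dot{\hat\fa}\cdot\dot\fc$ is positive definite. We then decrease $\alpha_0$ so that $\alpha_0<\frac12\lambda\tau_0$. The family $s(p,\tau)$ is the one given by Proposition \ref{prop:solutions}.

\smallskip\noindent\emph{The number of solutions.}
We have $\tau\del_\tau y=\tau\del_\tau x-\alpha'$, which is positive if $\alpha'<0$. If $\alpha'>0$, then by \eqref{eq:open} it has positive $\tau$-derivative, equals $-\alpha'$ at $\tau=0$ and is positive at $\tau_0$. It therefore has a unique zero $\tau_*(p)$, which is smooth in $p$. Since $y\to+\infty$ as $\tau\to0$, each value between $y(p,\tau_*)$ and $y(p,\tau_0)$ is attained exactly twice, at points $\tau_1<\tau_*<\tau_2$.

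\smallskip\noindent\emph{The dilaton functional.}
By \eqref{eq:dM}, $\del_\tau\log M=-\frac12\mu\,\del_\tau y$. As $y(p,\tau_1)=y(p,\tau_2)$,
\[
\log M(p,\tau_2)-\log M(p,\tau_1)=-\frac12\int_{\tau_1}^{\tau_2}\big(\mu(p,\tau)-\mu(p,\tau_*)\big)\,\del_\tau y\,\rd\tau.
\]
Both factors in the integrand have the sign of $\tau-\tau_*$, so the right-hand side is negative.

\smallskip\noindent\emph{The signature.}
Let $K=\ker\rd\mu$, a hyperplane transverse to $\del_\tau$. On $K$ we have $\ell\cdot\dot\fc=0$. By \eqref{eq:Gbil} and \eqref{eq:ahat}, $\cG=-M\,\dot{\hat\fa}\cdot\dot\fc$ on $K$, which is positive definite. Next, $\rd\fa(\del_\tau)=(\del_\tau y)\ell$, so
\[
\cG(\del_\tau,w)=M\,(\del_\tau y)\,\rd\mu(w)\quad\text{for all }w.
\]
Hence $\del_\tau$ is $\cG$-orthogonal to $K$, and $\cG(\del_\tau,\del_\tau)$ has the sign of $\del_\tau y$. This gives the stated signatures and completes the proof. \qed

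\begin{remark}\label{rem:Chern}
Suppose that $c_2(V)=c_2(X)$. Replace $(E,h)$ by the tangent bundle with the metric $\omega$ itself, and omit $v$ and $\Phi_3$. We obtain Strominger's system with the Chern connection, gauge bundle $V$ and coupling constant $-\alpha'$. The curvature $F$ now involves two derivatives of $\Theta$, but it enters $\Phi_1$ only with the factor $\alpha'$. The proofs of Propositions \ref{prop:IFT}, \ref{prop:solutions} and \ref{prop:Aeppli}, and the count of solutions, are therefore unchanged. So for negative coupling that system also has two solutions with the same Aeppli class and different balanced classes. The statements about $M$ and $\cG$ use Lemma \ref{lem:dM}, and we do not claim them in this case.
\end{remark}

\section{An example}

It remains to realise the hypotheses of Theorem \ref{thm:wall} with $V$ smoothly isomorphic to $T^{1,0}X$. We use extensions of line bundles near a wall, a standard source of stable bundles (cf.~\cite{AH}).

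\subsection{The Schoen threefold}
For $j=1,2$, let $q_j:S_j\to\mathbb{P}^1$ be the rational elliptic surface defined by a general pencil of plane cubics. Choose the two fibrations to have no critical value in common. Then
\[
X=S_1\times_{\mathbb{P}^1}S_2
\]
is a smooth, simply connected projective threefold with trivial canonical bundle \cite{Sch}. Its Ricci-flat metrics have holonomy $\SU(3)$ \cite{Bea}, so its tangent bundle is stable for every K\"ahler class.

On each $S_j$ let $H$ be the class of a line, $e_1,\dots,e_9$ the exceptional curves, and $f=3H-\sum e_i$ the fibre class. For a large integer $N$, put
\[
d_j=e_1+e_2-e_3-e_4,\qquad J_j=NH-\textstyle\sum e_i,\qquad n=J_j\cdot f>0.
\]
Then $J_j$ is ample, $d_j^2=-4$ and $d_j\cdot f=d_j\cdot J_j=0$. We use the same symbols for pullbacks to $X$, and write line bundles additively. Define
\[
L_1=2d_1+d_2,\qquad L_2=d_2-d_1,\qquad L_3=-d_1-2d_2.
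\]

\begin{lemma}\label{lem:top}
The bundle $L_1\oplus L_2\oplus L_3$ is smoothly isomorphic to $T^{1,0}X$.
\end{lemma}

\begin{proof}
Let $o_j\in H^4(X,\Z)$ be the pullback of the class of a point of $S_j$. Then $f^2=fo_j=d_jo_j=0$ and $d_j^2=-4o_j$. The exact sequence $0\to TX\to TS_1\oplus TS_2\to T\mathbb{P}^1\to0$ of bundles on $X$ gives
\[
c(X)=(1+f+12o_1)(1+f+12o_2)(1-2f)=1+12(o_1+o_2).
\]

Cover $\mathbb{P}^1$ by two open discs $U_1,U_2$ such that $U_j$ contains no critical value of $q_j$. The set $q_j^{-1}(U_j)$ retracts onto a smooth fibre and $d_j\cdot f=0$, so $d_j$ vanishes over $U_j$. Hence $d_1d_2=0$ in $H^4(X,\Z)$. It follows that
\[
c(L_1\oplus L_2\oplus L_3)=1-3(d_1^2+d_2^2)=1+12(o_1+o_2).
\]
On a closed oriented $6$-manifold, complex bundles of rank $3$ are determined by their integral Chern classes \cite{Pet}. The lemma follows.
\end{proof}

\subsection{The bundles}
For small $\epsilon_1,\epsilon_2$, the class $\kappa(\epsilon_1,\epsilon_2)=J_1+J_2+\epsilon_1d_1+\epsilon_2d_2$ is K\"ahler. Since $X$ has class $f\otimes1+1\otimes f$ in $S_1\times S_2$,
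\begin{equation}\label{eq:deg}
d_j\cdot\kappa(\epsilon_1,\epsilon_2)^2=-8n\epsilon_j.
\end{equation}
In particular $d_1$ and $d_2$ are linearly independent. Every non-zero integral combination of them has degree zero for $\kappa(0,0)$, and so has no sections. Riemann--Roch on $S_j$ gives $\chi(3d_j)=-17$. As $X\to S_j$ has connected fibres, the Leray sequence yields
\begin{equation}\label{eq:h1}
h^1(X,3d_j)\ge17.
\end{equation}
Since $L_2-L_3=3d_2$, there is a non-split extension $0\to L_2\to V_2\to L_3\to0$. Put $V_1=L_1$ and $\kappa_0=\kappa(-\epsilon,2\epsilon)$.

\begin{lemma}\label{lem:bundles}
For small $\epsilon>0$, the bundles $V_1$ and $V_2$ are $\kappa_0$-stable of degree zero. Moreover, $\Ext^1(V_2,V_1)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the degrees of $L_1,L_2,L_3$ are $0$, $-24n\epsilon$ and $24n\epsilon$. Let $L$ be a line bundle with a non-zero map to $V_2$. If the map factors through $L_2$, then $L$ has negative degree. Otherwise $L=L_3-D$ for an effective divisor $D$, and $D\neq0$ because $V_2$ is non-split. For small $\epsilon$ the class $\kappa_0-\frac12\kappa(0,0)$ is K\"ahler, so
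\[
D\cdot\kappa_0^2\ge\tfrac14\,D\cdot\kappa(0,0)^2\ge\tfrac14.
\]
Thus $\deg L\le24n\epsilon-\frac14<0$ for small $\epsilon$, and $V_2$ is stable.

Put $L'=L_1-L_3=3d_1+3d_2$. As $L_1-L_2=3d_1$ has no sections, there is an exact sequence
\[
0\to H^1(L')\to\Ext^1(V_2,V_1)\to H^1(3d_1)\to H^2(L').
\]
Neither $L'$ nor its dual has sections, so $h^0(L')=h^3(L')=0$ by Serre duality. Also $\chi(L')=0$, because $L'^3=L'\cdot c_2(X)=0$. Hence $h^1(L')=h^2(L')$, and \eqref{eq:h1} gives $\dim\Ext^1(V_2,V_1)\ge17$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be a non-split extension of $V_2$ by $V_1$, and let $E$ be the holomorphic tangent bundle. By Lemma \ref{lem:top}, $V$ is a holomorphic structure on the smooth bundle $T^{1,0}X$. By Lemma \ref{lem:bundles} and \eqref{eq:deg}, the hypotheses of Theorem \ref{thm:wall} hold; in particular $V$ is simple.

Take $\alpha'>0$ small. Then (1) follows from Theorem \ref{thm:wall}(2). By \eqref{eq:fold}, $\rd\fa$ is injective where $\tau\neq\tau_*$, and has kernel $\R\del_\tau$ where $\tau=\tau_*$. For (2), take the path $\tau\mapsto s(p,\tau)$ with $\tau<\tau_*$, and recall that all solutions of the linearised system are tangent to the family. For (3), take $\del_\tau$ at $\tau=\tau_*$. It has $\dot\fb\neq0$ because $(p,\tau)$ are coordinates on the space of balanced classes.

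For $\rho>0$, the substitution $(\omega,\alpha')\mapsto(\rho\omega,\rho\alpha')$ preserves \eqref{eq:D}--\eqref{eq:anomaly}. It multiplies $\fa$ by $\rho$, $\fb$ by $\rho^{1/2}$, and $M$ and $\cG$ by $\rho^{3/2}$. The result therefore holds for all $\alpha'>0$. Finally, exchanging $V$ with $E$ and $\alpha'$ with $-\alpha'$ preserves both the system and \eqref{eq:diff}, which gives the case $\alpha'<0$.
\end{proof}

\end{document}
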